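# A short proof of the dynamical large deviation principle for gradient exclusion processes in mild contact with reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouley and Landim proved a dynamical large deviation principle for a one-dimensional gradient exclusion process in mild contact with reservoirs. We give a short, self-contained proof that does not approximate paths by smooth ones. Every path of finite cost is produced directly by one explicit change of the jump rates, which is damped wherever the observed mobility exceeds that of the target path. The proof holds for every measurable initial profile, so it also removes the regularity and compatibility hypotheses of the original theorem.

## 1. Introduction

### 1.1 The model and the theorem

Fix $T>0$, $a>-1/2$ and reservoir densities $\beta_{-1},\beta_1\in(0,1)$. For $N\ge4$ let $\Lambda_N=\{-N+1,\dots,N-1\}$. Configurations are $\eta\in\{0,1\}^{\Lambda_N}$, with the convention $\eta(\pm N)=\beta_{\pm1}$. The generator $L_N$ has two kinds of transitions.

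* For each *bond* $x\in\{-N+1,\dots,N-2\}$, the values $\eta(x)$ and $\eta(x+1)$ are exchanged at rate $N^2r_x$, where $r_x=1+a[\eta(x-1)+\eta(x+2)]$.
* For each of the four *channels* $j=(y_j,s_j)\in\{-1,1\}^2$, the value at the end site $y_j(N-1)$ changes by $s_j$ at rate $Nc_j(\eta(y_j(N-1)))$. Here $c_j(\rho)=\beta_{y_j}(1-\rho)$ if $s_j=1$, and $c_j(\rho)=(1-\beta_{y_j})\rho$ if $s_j=-1$.

Put
$$D(\rho)=1+2a\rho,\qquad \chi(\rho)=\rho(1-\rho),\qquad \sigma=\chi D,\qquad \kappa=\min(1,1+2a)>0 .$$
Then $r_x\ge\kappa$, and $D\ge\kappa$ on $[0,1]$.

Let $\mathcal M$ be the compact space of positive measures on $[-1,1]$ of mass at most $2$, with the weak topology. Let $\mathbb D$ be the Skorokhod space of paths $[0,T]\to\mathcal M$. The empirical measure is $\pi^N_t=N^{-1}\sum_x\eta_t(x)\delta_{x/N}$.

Fix a measurable $\gamma:[-1,1]\to[0,1]$, and write $\iint$ for integration over $[0,T]\times[-1,1]$. Let $\mathcal E\subset\mathbb D$ be the set of paths $u_t(y)\,dy$ such that
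$$0\le u\le1,\qquad u_0=\gamma,\qquad u\in L^2(0,T;W^{1,2}),\qquad \iint\frac{|\nabla u|^2}{\chi(u)}<\infty ,$$
where $0/0=0$. For almost every $t$, the function $u_t$ has a continuous version, which we always use. We abbreviate
$$c_j(u)=c_j(u_t(y_j)),\qquad c_j(\eta)=c_j(\eta(y_j(N-1))),\qquad H^j=s_jH_t(y_j).$$
For $u\in\mathcal E$ and smooth $H:[0,T]\times[-1,1]\to\mathbb R$, define
$$A_u(H)=\langle u_T,H_T\rangle-\langle\gamma,H_0\rangle-\iint u\,\partial_tH+\iint D(u)\nabla u\,\nabla H,$$
$$J_u(H)=A_u(H)-\iint\sigma(u)|\nabla H|^2-\sum_j\int_0^Tc_j(u)\,(e^{H^j}-1)\,dt .$$
Set $I(u)=\sup_HJ_u(H)$ on $\mathcal E$, and $I=\infty$ elsewhere. Since $J_u$ is continuous in the $C^1$ norm, any $C^1$-dense class of test functions gives the same supremum.

**Theorem.** *Let $\gamma:[-1,1]\to[0,1]$ be measurable. Let $\mathbb P_N$ be the law of the process started from a configuration $\eta^N$, and assume $\pi^N_0\to\gamma\,dy$. Then $I$ has compact level sets, and for all closed $\mathcal C\subset\mathbb D$ and open $\mathcal O\subset\mathbb D$,*
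$$\limsup_N\frac1N\log\mathbb P_N(\pi^N\in\mathcal C)\le-\inf_{\mathcal C}I,\qquad \liminf_N\frac1N\log\mathbb P_N(\pi^N\in\mathcal O)\ge-\inf_{\mathcal O}I .$$

The functional $I$ is $I_{[0,T]}(\cdot|\gamma)$ of [BL], with finite energy written in the integral form of [BL, Proposition 4.1]. That paper uses measures on the open interval. Its path space is a subspace of $\mathbb D$ containing $\mathcal E$ and all empirical paths, so the theorem restricts to it.

### 1.2 Previous results

Large deviations from hydrodynamic limits go back to Donsker and Varadhan [DV] and to Kipnis, Olla and Varadhan [KOV]. Their method gives the lower bound at regular paths. One must then prove *$I$-density*: every path of finite cost is a limit of regular paths whose costs converge. For non-convex rate functionals this was done in [QRV], and with Dirichlet boundary conditions in [BLM, FLM].

For mild contact with reservoirs, Franco, Gonçalves, Landim and Neumann [FGLN] treated the case $a=0$, where $I$ is convex, for measurable $\gamma$. Bouley and Landim [BL, Theorem 2.5] treated all $a>-1/2$. They assume that $\gamma\in C^{2+\alpha}$ for some $\alpha\in(0,1)$ and that $\gamma$ satisfies the nonlinear Robin boundary conditions.

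To my knowledge, theirs is the only earlier proof for $a\neq0$. It uses time regularity of finite-cost paths, two decompositions of $I$ into bulk and boundary parts, and five successive approximations of the path. It also needs classical solvability and a maximum principle for the quasilinear hydrodynamic equation. The upper bound and several other steps are referred to earlier work.

### 1.3 What is new

The proof below needs none of those ingredients, and no regularity of $\gamma$.

A path $u$ of finite cost is driven by a field $F$ with $\iint\sigma(u)F^2<\infty$. Applying $F$ to a system whose actual density is $v$ costs $\iint\sigma(v)F^2$, which can be infinite. We apply instead the damped field
$$F\cdot\min\{1,\sigma(u)/\sigma(v)\},$$
where $v$ is read from the current configuration on blocks of size about $\sqrt N$. We damp the four boundary channels in the same way. This has three consequences.

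1. The bulk cost is at most that of $u$, whatever $v$ is.
2. The limiting equation has $v=u$ as its only solution, by a short $L^1$ estimate.
3. Exchanges inside a block preserve its density. One local equilibrium lemma therefore handles merely measurable fields, and nothing has to be smoothed.

The field and the boundary controls are obtained together from a parallelogram identity. Compactness of the level sets, and hence lower semicontinuity of $I$, comes out as a corollary.

Several ideas are borrowed. The formulation through relative entropy follows Mariani [M] and the weak convergence method [DE], where feedback controls are standard. Section 3 is a version of the estimates of [GPV, KOV], replacing one occupation variable at a time as in [BPGN]. The use of $L^1$ uniqueness with square-integrable controls is due to Fehrman and Gess [FG]; see [DFG] for the exclusion mobility on the torus and [GH] for an application to a particle system. Its last step is in the spirit of Yamada and Watanabe [YW].

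No theorem from these papers is assumed. We use only textbook facts on Markov chains, weak convergence and Sobolev spaces. Constants $C$ depend only on $a$, $\beta_{\pm1}$ and $T$ unless indicated, and $O(\cdot)$ terms may also depend on test functions.

## 2. Reduction to two propositions

For a law $\mathbb Q$ on trajectories of configurations, let
$$\mathcal H_N(\mathbb Q)=N^{-1}\,\mathbb E_{\mathbb Q}\log(d\mathbb Q/d\mathbb P_N),$$
with value $\infty$ if $\mathbb Q$ is not absolutely continuous. The entropy inequality states that $\mathbb E_{\mathbb Q}X\le\mathcal H_N(\mathbb Q)+N^{-1}\log\mathbb E_{\mathbb P_N}e^{NX}$ for bounded $X$. It has two standard consequences. If $\mathbb E_{\mathbb P_N}e^{NX_i}\le e^{cN}$ for $i=1,\dots,n$, then
$$\mathbb E_{\mathbb Q}\max_{i\le n}X_i\le c+\mathcal H_N(\mathbb Q)+N^{-1}\log n. \tag{1}$$
For every event $\mathcal A$,
$$\mathbb Q(\mathcal A)\cdot\big(-N^{-1}\log\mathbb P_N(\mathcal A)\big)\le\mathcal H_N(\mathbb Q)+N^{-1}\log2. \tag{2}$$

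**Proposition A.** *Let $N$ run through an infinite set, and suppose $\sup_N\mathcal H_N(\mathbb Q_N)<\infty$. Then the laws of $\pi^N$ under $\mathbb Q_N$ are tight. If they converge to the law of a random path $v$, then $\mathbb E\,I(v)\le\liminf_N\mathcal H_N(\mathbb Q_N)$.*

**Proposition B.** *If $I(u)<\infty$, there are laws $\mathbb Q_N$ such that $\pi^N\to u$ in $\mathbb Q_N$-probability and $\limsup_N\mathcal H_N(\mathbb Q_N)\le I(u)$.*

**Proof of the Theorem.** *Upper bound.* Pass to a subsequence that realizes the limsup, which we may assume is finite. Take $\mathbb Q_N=\mathbb P_N(\,\cdot\mid\pi^N\in\mathcal C)$, so that $\mathcal H_N(\mathbb Q_N)=-N^{-1}\log\mathbb P_N(\pi^N\in\mathcal C)$. Proposition A gives a subsequential limit $v$, and $v\in\mathcal C$ almost surely because $\mathcal C$ is closed. Hence $\inf_{\mathcal C}I\le\mathbb E\,I(v)\le\lim_N\mathcal H_N(\mathbb Q_N)$.

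*Lower bound.* Let $u\in\mathcal O$ with $I(u)<\infty$, and take $\mathbb Q_N$ from Proposition B. Then $\mathbb Q_N(\pi^N\in\mathcal O)\to1$, and (2) gives $\liminf_N N^{-1}\log\mathbb P_N(\pi^N\in\mathcal O)\ge-I(u)$.

*Level sets.* Suppose $I(u^n)\le M$ for all $n$, and let $d$ be a metric for $\mathbb D$. By Proposition B there are $N_n\uparrow\infty$ and laws $\mathbb Q_{N_n}$ with
$$\mathcal H_{N_n}(\mathbb Q_{N_n})\le M+1/n,\qquad \mathbb Q_{N_n}\big(d(\pi^{N_n},u^n)>1/n\big)\le1/n.$$
By Proposition A, along a subsequence $\pi^{N_n}$ converges in law to some $v$ with $\mathbb E\,I(v)\le M$. The Dirac masses $\delta_{u^n}$ have the same limit. That limit is therefore a Dirac mass $\delta_u$, with $u^n\to u$ and $I(u)\le M$. ∎

## 3. Local equilibrium

Let $\nu$ be the uniform probability on $\{0,1\}^{\Lambda_N}$, and let $\|\cdot\|$ be the norm of $L^2(\nu)$. Write $f^{x,z}$ for $f$ composed with the exchange of $\eta(x)$ and $\eta(z)$. Put $\mathcal D(f)=\sum_x\|f^{x,x+1}-f\|^2$, where the sum is over bonds.

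**Lemma 1.** *Let $V_t(\eta)$ be bounded and measurable. Suppose that $\int V_tf^2d\nu\le\frac\kappa2N\mathcal D(f)+1$ for all $t$ and all $f$ with $\|f\|=1$. Then $\mathbb E_{\mathbb P_N}\exp\big(N\int_0^TV_t(\eta_t)dt\big)\le e^{CN}$.*

**Proof.** The exchanges are reversible for $\nu$. The flip at either end preserves $\nu$ and has rate at most $N$. Hence
$$\int fL_Nf\,d\nu\le-\tfrac\kappa2N^2\mathcal D(f)+2N\|f\|^2 .$$
By the Feynman–Kac formula, the expectation equals $f_0(\eta^N)$, where $-\partial_tf_t=(L_N+NV_t)f_t$ and $f_T=1$. Thus $-\partial_t\|f_t\|^2\le6N\|f_t\|^2$, and $f_0(\eta^N)\le2^N\|f_0\|\le2^Ne^{3NT}$. ∎

We need two elementary inequalities. If $g^{x,z}=-g$, a change of variables and Cauchy–Schwarz give
$$\Big|\int gf^2d\nu\Big|=\frac12\Big|\int g\,(f+f^{x,z})(f-f^{x,z})\,d\nu\Big|\le\|gf\|\,\|f-f^{x,z}\| . \tag{3}$$
Next, let $x,z$ lie in an interval $B\subset\Lambda_N$. Their transposition is a product of nearest-neighbour transpositions that uses each bond between them at most twice. The triangle inequality and Cauchy–Schwarz give
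$$\|f-f^{x,z}\|\le2\sqrt{|B|\,\mathcal D(f)} . \tag{4}$$

Let $\rho_B=|B|^{-1}\sum_{z\in B}\eta(z)$. For a function $\phi(t,\rho,\eta)$, let $\hat\phi(t,\rho)$ be its mean when the $\eta(x)$, $x\in\Lambda_N$, are independent Bernoulli($\rho$) variables.

**Lemma 2.** *Let $B\subset\Lambda_N$ be an interval, and let $S\subset B$ have at most four sites. Let $\phi(t,\rho,\eta)$ be bounded and measurable, and depend on $\eta$ only through the sites of $S$. Then for every $\mathbb Q$,*
$$\mathbb E_{\mathbb Q}\Big|\int_0^T\!\big[\phi(t,\rho_B(\eta_t),\eta_t)-\hat\phi(t,\rho_B(\eta_t))\big]dt\Big|\le C\|\phi\|_\infty\big(1+\mathcal H_N(\mathbb Q)\big)\Big(\sqrt{\frac{|B|}N}+\frac1{|B|}\Big).$$

**Proof.** Assume $\|\phi\|_\infty\le1$, and call the last factor $\varepsilon$. View $\phi$ as a multilinear polynomial in $\eta$ and expand it around $(\rho,\dots,\rho)$:
$$\phi-\hat\phi=\sum_{\emptyset\ne U\subset S}\phi_U(t,\rho)\prod_{x\in U}(\eta(x)-\rho),\qquad|\phi_U|\le16 .$$
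Put $\rho=\rho_B$, fix $U$, and pick $x\in U$. The corresponding term has the form
$$\psi\cdot(\eta(x)-\rho_B)=\frac1{|B|}\sum_{z\in B}\psi\cdot(\eta(x)-\eta(z)),\qquad|\psi|\le16.$$
For $z\in B\setminus U$ we have $\psi^{x,z}=\psi$, because the exchange preserves $\rho_B$. So (3) and (4) apply to all but at most four of the summands. For $\|f\|=1$ we obtain
$$\Big|\int(\phi-\hat\phi)f^2d\nu\Big|\le C\Big(\sqrt{|B|\mathcal D(f)}+\frac1{|B|}\Big)\le C'\varepsilon\Big(\frac\kappa2N\mathcal D(f)+1\Big).$$
Apply Lemma 1 to $V=\pm(\phi-\hat\phi)/(C'\varepsilon)$, and then (1) with $n=2$. ∎

For $y\in[-1,1]$ let
$$B_N(y)=\{x\in\Lambda_N:|x-Ny|\le\sqrt N\},\qquad\rho^N_t(y)=\rho_{B_N(y)}(\eta_t).$$
For these blocks the last factor in Lemma 2 is $O(N^{-1/4})$, uniformly in $y$.

## 4. Proof of Proposition A

Let $K=\sup_N\mathcal H_N(\mathbb Q_N)$.

### Step 1: generator computations

Define
$$\xi_x=\eta(x)-\eta(x+1),\qquad q_x=\tfrac12r_x\xi_x^2,$$
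$$h_x=\eta(x)+a\big[\eta(x-1)\eta(x)+\eta(x)\eta(x+1)-\eta(x-1)\eta(x+1)\big].$$
Then $r_x\xi_x=h_x-h_{x+1}$ for every bond. For every $x\in\Lambda_N$, the Bernoulli mean of $h_x$ is $p(\rho)=\rho+a\rho^2$, and $p'=D$. The mean of $\xi_x^2$ is $2\chi(\rho)$. The mean of $q_x$ is $\sigma(\rho)$, except at the two extreme bonds.

For smooth $H$ let $\nabla_NH(x)=N[H(\frac{x+1}N)-H(\frac xN)]$. An exchange at the bond $x$ changes $\langle\pi^N,H\rangle$ by $N^{-2}\xi_x\nabla_NH(x)$. Summing by parts, the drift due to exchanges is
$$\sum_xr_x\xi_x\nabla_NH(x)=\frac1N\sum_xh_x\Delta H(\tfrac xN)+h_{-N+1}\nabla H(-1)-h_{N-1}\nabla H(1)+O(N^{-1}). \tag{5}$$
Let $\Gamma_N(H)=N^{-1}e^{-N\langle\pi^N,H\rangle}L_Ne^{N\langle\pi^N,H\rangle}$. By Taylor's formula,
$$\Gamma_N(H)=\sum_xr_x\xi_x\nabla_NH(x)+\frac1N\sum_xq_x|\nabla H(\tfrac xN)|^2+\sum_jc_j(\eta)(e^{H^j}-1)+O(N^{-1}). \tag{6}$$
In particular, $\Gamma_N(H)$ is bounded uniformly in $N$ and $\eta$. Put
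$$X^N_t(H)=\langle\pi^N_t,H_t\rangle-\langle\pi^N_0,H_0\rangle-\int_0^t\big[\langle\pi^N_s,\partial_sH_s\rangle+\Gamma_N(H_s)(\eta_s)\big]ds .$$
Then $e^{NX^N_t(H)}$ is the usual exponential martingale under $\mathbb P_N$, and has mean one.

### Step 2: tightness

For smooth $g:[-1,1]\to\mathbb R$ and $\varepsilon>0$, let
$$\mathcal A_\delta=\Big\{\sup_{|t-s|\le\delta}|\langle\pi^N_t-\pi^N_s,g\rangle|>3\varepsilon\Big\}.$$
Fix $\lambda>0$. Apply Doob's inequality to the martingales with $H=\pm\lambda g$ on consecutive time intervals of length $\delta$. This gives
$$\mathbb P_N(\mathcal A_\delta)\le2(T/\delta+1)\exp\{-N(\lambda\varepsilon-C_{\lambda,g}\delta)\}.$$
By (2), $\limsup_{\delta\to0}\limsup_N\mathbb Q_N(\mathcal A_\delta)\le K/(\lambda\varepsilon)$. Since $\lambda$ is arbitrary, the left side is zero. As $\mathcal M$ is compact, this is the standard criterion for tightness with continuous limit paths [KL, Chapter 4].

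Now suppose the laws converge. By Skorokhod's representation theorem, we may assume that $\pi^N\to v$ almost surely, uniformly in time. Since $\pi^N_t$ determines $\eta_t$, all the processes are then defined on one probability space, with expectation $\mathbb E$.

We have $v_0=\gamma$. Since $|\langle\pi^N_t,g\rangle|\le N^{-1}\sum_x|g(x/N)|$, each $v_t$ has a density with values in $[0,1]$. Let $v^\varepsilon_t(y)$ be its average over $[y-\varepsilon,y+\varepsilon]\cap[-1,1]$. We use the jointly measurable version $v_t(y)=\limsup_nv_t^{1/n}(y)$.

### Step 3: convergence of block densities

Fix $y$ and $\varepsilon>0$. Let $B=B_N(y)$ and $B'=\{x\in\Lambda_N:|x-Ny|\le\varepsilon N\}$, so that $B\subset B'$ for large $N$. We have
$$(\rho_B-\rho_{B'})^2=|B|^{-2}\sum_{x,z\in B}(\eta(x)-\rho_{B'})(\eta(z)-\rho_{B'}).$$
The diagonal contributes at most $1/|B|$. To each other term apply Lemma 2 in the block $B'$, with $\phi=(\eta(x)-\rho)(\eta(z)-\rho)$ and $\hat\phi=0$. Since $\rho_{B'}(\eta_t)\to v^\varepsilon_t(y)$,
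$$\limsup_N\mathbb E\int_0^T|\rho^N_t(y)-v^\varepsilon_t(y)|^2dt\le C(1+K)\sqrt\varepsilon\qquad\text{for every }y\in[-1,1]. \tag{7}$$
Let $\varepsilon=1/n\to0$. By Lebesgue's differentiation theorem and Fubini's theorem, for almost every $y$,
$$\mathbb E\int_0^T|\rho^N_t(y)-v_t(y)|\,dt\to0 . \tag{8}$$

It follows that, for continuous $G$ and for $(\phi_x,\hat\phi)$ equal to $(h_x,p)$, $(q_x,\sigma)$ or $(\xi_x^2,2\chi)$,
$$\int_0^T\frac1N\sum_xG_t(\tfrac xN)\,\phi_x(\eta_t)\,dt\to\iint G\,\hat\phi(v)\qquad\text{in }L^1 . \tag{9}$$
Indeed, write the sum as an integral over $y$, with $x=\lfloor Ny\rfloor$. Apply Lemma 2 in $B_N(y)$ for each $y$, and then use (8). The cells next to the two ends contribute $O(N^{-1})$.

### Step 4: the limit has finite energy

For $G\in C_c^\infty((0,T)\times(-1,1))$ let
$$V_t=\sum_xG_t(\tfrac xN)\,\xi_x-\frac1{2\kappa N}\sum_xG_t(\tfrac xN)^2\xi_x^2 .$$
By (3) with $g=\xi_x$ and Young's inequality, $\int V_tf^2d\nu\le\frac\kappa2N\mathcal D(f)$. So Lemma 1 applies. By a summation by parts and (9),
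$$\int_0^TV_t(\eta_t)\,dt\to Y(G):=\iint v\,\nabla G-\frac1\kappa\iint\chi(v)G^2\qquad\text{in }L^1.$$
Take a $C^1$-dense sequence $G_1=0,G_2,\dots$ of such functions. By (1), $\mathbb E\max_{i\le n}Y(G_i)\le C+K$ for every $n$. By monotone convergence, $\sup_GY(G)<\infty$ almost surely.

On this event, the linear form $G\mapsto\iint v\nabla G$ is bounded in the norm of $L^2(\chi(v)\,dt\,dy)$. By the Riesz representation theorem, $\nabla v=\chi(v)g$ for some $g$ with $\iint\chi(v)g^2<\infty$. Hence $v\in\mathcal E$ almost surely.

In particular, $v_t$ is continuous on $[-1,1]$ for almost every $t$. Returning to (7), we see that **(8) also holds at $y=\pm1$.**

### Step 5: the cost of the limit

Define
$$A^N(H)=\langle\pi^N_T,H_T\rangle-\langle\pi^N_0,H_0\rangle-\int_0^T\Big[\langle\pi^N_t,\partial_tH_t\rangle+\sum_xr_x\xi_x\nabla_NH_t(x)\Big]dt .$$
In (5) and (6), treat the bulk sums by (9), and the boundary terms by Lemma 2 and (8) at $y=\pm1$. For almost every $t$,
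$$\langle p(v_t),\Delta H_t\rangle+p(v_t(-1))\nabla H_t(-1)-p(v_t(1))\nabla H_t(1)=-\langle D(v_t)\nabla v_t,\nabla H_t\rangle .$$
Therefore
$$A^N(H)\to A_v(H),\qquad X^N_T(H)\to J_v(H)\qquad\text{in }L^1. \tag{10}$$
Take a $C^1$-dense sequence $H_1=0,H_2,\dots$ of smooth functions. By (1) with $c=0$,
$$\mathbb E\max_{i\le n}J_v(H_i)\le\liminf_N\mathcal H_N(\mathbb Q_N).$$
Let $n\to\infty$ and use monotone convergence. ∎

## 5. Two deterministic lemmas

From now on, fix $u$ with $I(u)<\infty$. Let $\ell(m)=m\log m-m+1$, with $\ell(0)=1$. This function is nonnegative and convex on $[0,\infty)$.

**Lemma 3 (controls).** *There are measurable functions $F(t,y)\in\mathbb R$ and $m_j(t)\in[0,\infty)$, with $c_j(u)m_j$ integrable, such that*
$$A_u(G)=2\iint\sigma(u)F\,\nabla G+\sum_j\int_0^Tc_j(u)\,m_j\,G^j\,dt\qquad\text{for all smooth }G, \tag{11}$$
$$\iint\sigma(u)F^2+\sum_j\int_0^Tc_j(u)\,\ell(m_j)\,dt\le I(u). \tag{12}$$

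**Proof.** Write $J=J_u$, and choose $H_n$ with $J(H_n)\to I(u)$. Replace $H_n$ by a maximizer of $J$ on the segment $\{\lambda H_n:0\le\lambda\le1\}$. Then $d_n:=\frac d{d\lambda}J(\lambda H_n)|_{\lambda=1}\ge0$, so
$$I(u)\ge J(H_n)-d_n=\iint\sigma(u)|\nabla H_n|^2+\sum_j\int_0^Tc_j(u)\,\ell(e^{H_n^j})\,dt . \tag{13}$$

For all $H$ and $G$ we have the parallelogram identity
$$J\Big(\frac{H+G}2\Big)-\frac{J(H)+J(G)}2=\frac14\iint\sigma(u)|\nabla H-\nabla G|^2+\frac12\sum_j\int_0^Tc_j(u)\big(e^{H^j/2}-e^{G^j/2}\big)^2dt .$$
For $H=H_n$ and $G=H_{n'}$, the left side is at most $I(u)-\frac12[J(H_n)+J(H_{n'})]$, which tends to zero as $n,n'\to\infty$. Hence $\nabla H_n$ converges in $L^2(\sigma(u)\,dt\,dy)$ to some $F$. Likewise $e^{H_n^j/2}$ converges in $L^2(c_j(u)\,dt)$, so $e^{H^j_n}$ converges in $L^1(c_j(u)\,dt)$ to some $m_j\ge0$. Fatou's lemma, along a subsequence, turns (13) into (12).

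Finally, for smooth $G$ and real $\lambda$,
$$\begin{aligned}0&\ge\lim_n\,[J(H_n+\lambda G)-J(H_n)]\\&=\lambda A_u(G)-\iint\sigma(u)\big(2\lambda F\nabla G+\lambda^2|\nabla G|^2\big)-\sum_j\int_0^Tc_j(u)\,m_j\,(e^{\lambda G^j}-1)\,dt .\end{aligned}$$
The last expression vanishes at $\lambda=0$, so its derivative there is zero. This is (11). ∎

**Lemma 4 (uniqueness).** *Suppose that $v\in\mathcal E$ satisfies, for all smooth $G$,*
$$A_v(G)=2\iint\big(\sigma(u)\wedge\sigma(v)\big)F\,\nabla G+\sum_j\int_0^T\big(c_j(u)\wedge c_j(v)\big)\,m_j\,G^j\,dt . \tag{14}$$
*Then $v=u$.*

**Proof.** Let $w=v-u$, and define
$$R=(D(v)-D(u))\nabla u+2(\sigma(u)-\sigma(v))_+F,\qquad\Phi=D(v)\nabla w+R,$$
$$b_j=(c_j(u)-c_j(v))_+\,m_j .$$
The functions $D$ and $\sigma$ are Lipschitz, $|w|\le1$, and $(\sigma(u)-\sigma(v))_+\le\sigma(u)$. Therefore
$$R^2\le C|w|\,W,\qquad\text{where }W=|\nabla u|^2+\sigma(u)F^2\in L^1 . \tag{15}$$
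In particular $\Phi\in L^2$. Also $0\le b_j\in L^1$. Since $c_j$ is decreasing when $s_j=1$ and increasing when $s_j=-1$,
$$b_j(t)>0\quad\Longrightarrow\quad w^j=s_jw_t(y_j)>0 . \tag{16}$$

Subtract (11) from (14), with $G(t,y)=\zeta(t)g(y)$ and $\zeta,g$ smooth. Since $\zeta$ is arbitrary,
$$\langle w_t,g\rangle=-\int_0^t\Big[\langle\Phi,\nabla g\rangle+\sum_jb_j\,g^j\Big]ds \tag{17}$$
for $t=T$ and for almost every $t$. By right continuity, (17) holds for every $t$. By density, it holds for every $g\in W^{1,2}$.

Let $\varphi(z)=\varphi_\delta(z)=\sqrt{z^2+\delta^2}-\delta$. We claim that for almost every $t$,
$$\int_{-1}^1\varphi(w_t)\,dy=-\int_0^t\Big[\langle\Phi,\varphi''(w)\nabla w\rangle+\sum_jb_j\,\varphi'(w^j)\Big]ds . \tag{18}$$
To prove this, extend $w$, $\Phi$ and $b_j$ by zero to negative times, and let a bar denote the time average over $[t-\tau,t]$. Then $\bar w$ is Lipschitz in time with values in $L^2$, $\bar w_0=0$, and $\bar w_t\in W^{1,2}$. By (17),
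$$\langle\partial_t\bar w,g\rangle=-\langle\bar\Phi,\nabla g\rangle-\sum_j\bar b_j\,g^j .$$
Take $g=\varphi'(\bar w_t)$ and integrate in time. As $\varphi'$ is odd, this gives (18) for the averaged functions. When $\tau\to0$, we have $\bar\Phi\to\Phi$ in $L^2$, $\bar b_j\to b_j$ in $L^1$, and $\bar w\to w$ in $L^2(0,T;W^{1,2})$. The last convergence includes that of the boundary values in $L^2(0,T)$. Since $\varphi'$ and $\varphi''$ are bounded and continuous, (18) follows.

By (16), $b_j\varphi'(w^j)\ge0$. Moreover,
$$-\Phi\nabla w\le-\kappa|\nabla w|^2+|R||\nabla w|\le R^2/(4\kappa).$$
So (15) and (18) give
$$\int_{-1}^1\varphi_\delta(w_t)\,dy\le C\iint|w|\,\varphi_\delta''(w)\,W .$$
The function $|z|\varphi''_\delta(z)=\delta^2|z|(z^2+\delta^2)^{-3/2}$ is at most $1$, and tends to $0$ for every $z$ as $\delta\to0$. By dominated convergence, $\int|w_t|\,dy=0$ for almost every $t$. By (17), $w$ is weakly continuous in time, so $w_t=0$ for every $t$. ∎

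## 6. Proof of Proposition B

### The tilted process

For $z,z'\ge0$ let $\theta(z,z')=z/\max(z,z')\in[0,1]$, with $0/0=0$. Writing $\theta=\theta(z,z')$, we have for $m\ge0$
$$z'\theta=z\wedge z',\qquad z'\theta^2\le z,\qquad z'\ell(\theta m)\le z\,\ell(m)+|z'-z| . \tag{19}$$
The last inequality follows from convexity, which gives $\ell(\theta m)\le\theta\ell(m)+1-\theta$.

Let $k=\log N$ and $[z]_k=\max(-k,\min(z,k))$. Take $F$ and $m_j$ from Lemma 3, fix Borel versions of $u$, $F$ and $m_j$, and define
$$F^N(t,y)=[F(t,y)]_k\;\theta\big(\sigma(u_t(y)),\,\sigma(\rho^N_t(y))\big),$$
$$m^N_j(t)=[m_j(t)]_k\;\theta\big(c_j(u_t(y_j)),\,c_j(\rho^N_t(y_j))\big).$$
These are functions of time and of the current configuration. Let $\mathbb Q_N$ be the law of the Markov chain started from $\eta^N$ in which

* the exchange rate at the bond $x$ is multiplied by $1+\xi_x\alpha_x$, where $\alpha_x=\int_{x/N}^{(x+1)/N}F^N(t,y)\,dy$;
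* the rate of the channel $j$ is multiplied by $m^N_j$.

Since $|\alpha_x|\le k/N<1/2$, the new rates are nonnegative and bounded. Below, $\mathbb E$ is expectation under $\mathbb Q_N$. We write $q(t,y)=q_{\lfloor Ny\rfloor}(\eta_t)$, with $q=0$ when $\lfloor Ny\rfloor$ is not a bond.

### Step 1: entropy

Suppose the jump rates $\lambda_i$ of a finite Markov chain are multiplied by bounded measurable factors $\mu_i(t,\eta)\ge0$. By Girsanov's formula, the relative entropy of the new law is $\mathbb E\int_0^T\sum_i\lambda_i\ell(\mu_i)\,dt$, with expectation under the new law. Thus
$$\mathcal H_N(\mathbb Q_N)=\mathbb E\int_0^T\Big[N\sum_xr_x\,\ell(1+\xi_x\alpha_x)+\sum_jc_j(\eta_t)\,\ell(m^N_j)\Big]dt .$$
We have $\ell(1+z)=z^2/2+O(|z|^3)$ and $N\alpha_x^2\le\int_{x/N}^{(x+1)/N}(F^N)^2dy$. Therefore
$$\mathcal H_N(\mathbb Q_N)\le\mathbb E\Big[\iint q\,(F^N)^2+\sum_j\int_0^Tc_j(\eta_t)\,\ell(m^N_j)\,dt\Big]+O(k^3/N). \tag{20}$$
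In particular $\mathcal H_N(\mathbb Q_N)\le Ck^2$.

For each $y$, the weight $(F^N)^2$ is a function of $t$ and $\rho^N_t(y)$ bounded by $Ck^2$. The same is true of $\ell(m^N_j)$, with $y=y_j$. By Lemma 2, we may therefore replace $q$ by $\sigma(\rho^N)$ and $c_j(\eta_t)$ by $c_j(\rho^N)$ in (20), with error $O(k^4N^{-1/4})$.

Now use (19), the bound $\ell([m]_k)\le\ell(m)$, and (12). Since each $c_j$ is $1$-Lipschitz,
$$\mathcal H_N(\mathbb Q_N)\le I(u)+\sum_j\mathbb E\int_0^T|\rho^N_t(y_j)-u_t(y_j)|\,dt+o(1). \tag{21}$$
Hence $\sup_N\mathcal H_N(\mathbb Q_N)<\infty$, and all of Section 4 applies to $\mathbb Q_N$.

### Step 2: identification of the limit

Take any subsequence along which the laws of $\pi^N$ converge. As in Section 4, realize the convergence almost surely, with limit $v\in\mathcal E$.

For smooth $G$, Dynkin's formula for $\langle\pi^N_t,G_t\rangle$ under $\mathbb Q_N$ reads
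$$A^N(G)=2\iint q\,F^N\nabla G+\sum_j\int_0^Tc_j(\eta_t)\,m^N_j\,G^j\,dt+M^N_T+O(k/N),$$
where $M^N$ is a martingale starting at zero. Exchanges have total rate $O(N^3)$ and change $\langle\pi^N,G\rangle$ by $O(N^{-2})$. Boundary jumps have total rate $O(kN)$ and change it by $O(N^{-1})$. Hence $\mathbb E(M^N_T)^2=O(k/N)$.

By Lemma 2 and the first identity in (19), the right side equals
$$2\iint\big(\sigma(u)\wedge\sigma(\rho^N)\big)[F]_k\nabla G+\sum_j\int_0^T\big(c_j(u)\wedge c_j(\rho^N)\big)[m_j]_k\,G^j\,dt,$$
up to an error that tends to zero in $L^1$. The integrands are dominated by constant multiples of the integrable functions $\sigma(u)|F|$ and $c_j(u)m_j$. Recall that (8) holds for almost every $y$ and at $y=\pm1$. By dominated convergence, the expression above tends in $L^1$ to the right side of (14). By (10), $A^N(G)\to A_v(G)$.

So, almost surely, (14) holds for a countable $C^1$-dense family of functions $G$, and hence for all smooth $G$. Lemma 4 gives $v=u$.

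Every subsequential limit is therefore $u$. By tightness, $\pi^N\to u$ in probability along the full sequence. By (8) at $y=\pm1$, the sum in (21) tends to zero. Thus $\limsup_N\mathcal H_N(\mathbb Q_N)\le I(u)$. This proves Proposition B and completes the proof of the Theorem. ∎

## 7. Other gradient rates

Bouley and Landim present their model as a representative of gradient dynamics in general. The proof above has the same scope.

Let $r>0$ be a local function that does not depend on $\eta(0)$ or $\eta(1)$. Assume that $r\xi_0=h-\tau_1h$ for a local function $h$, where $\tau_x$ denotes translation. Use the rates $r_x=\tau_xr$ in the bulk. At the boundedly many remaining bonds, use any rates of bounded range that are uniformly bounded above and away from zero, and do not depend on the two exchanged variables. Let $\kappa>0$ be a lower bound for all these rates, and put $D=\hat r$ and $p=\hat h$.

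Take the Bernoulli covariance of the identity $r\xi_0=h-\tau_1h$ with $\sum_xx\,\eta(x)$. This gives $-\chi D=-\chi p'$, so again $p'=D$. Lemma 2 holds for any fixed bound on $|S|$, with a larger constant. Formula (5) acquires boundedly many terms $r_x\xi_x\nabla H(\pm1)$. These have Bernoulli mean zero, so their time integrals vanish in the limit by Lemma 2. The rest of the proof is unchanged.
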